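\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\def\ZZ{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\aa{\underline{a}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Periodicity of complete intersection monomial curves]
{A Short Proof of the Periodicity of Complete Intersection Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jayanthan and Srinivasan showed that the complete intersections among the
monomial curves $(t^j,t^{j+a_1},\ldots,t^{j+a_n})$ eventually recur with
period $a_n$, and they found arithmetic conditions that these curves satisfy.
We give a short, self-contained proof of their theorem, valid for $j>a_n^2$
over any field. It uses no gluing theorem. We find the defining equations by
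counting pure powers of the variables, and then compare the ranks of two free
modules. The same argument gives a necessary and sufficient criterion for
every $n$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field and let $\aa=(a_1,\ldots,a_n)$, $n\geq2$, be a strictly
increasing sequence of positive integers. Put $a_0=0$ and
$d=\gcd(a_1,\ldots,a_n)$. Each integer $j\geq1$ gives a monomial curve in
$\A^{n+1}$, whose defining ideal $I_j$ is the kernel of
\[
R=K[x_0,\ldots,x_n]\longrightarrow K[t],\qquad x_i\longmapsto t^{j+a_i}.
\]
This ideal has height $n$, and the curve is a complete intersection when $n$
elements generate it. Write $CI(\aa)$ for the set of such $j$.

Herzog and Srinivasan conjectured that the Betti numbers of $I_j$ are
eventually periodic in $j$. Jayanthan and Srinivasan \cite[Theorem 2.1]{JS}
settled the complete intersection case and obtained necessary conditions on
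$j$ and $\aa$. Their proof starts from Delorme's gluing theorem \cite{D},
excludes most types of gluing by a case analysis, and proceeds by induction
from $\A^3$. Vu \cite{V} proved the whole conjecture using the homology of
squarefree divisor complexes. Conaway et al.\ \cite{C} later matched the
minimal presentations for $j$ and $j+a_n$, when $j>a_n^2$, by means of
factorization graphs and monotone chains. These two periodicity theorems
cover all monomial curves, but periodicity alone does not give the arithmetic
conditions of \cite{JS}.

We derive both the periodicity and the conditions from two elementary lemmas
and one chain of inequalities. The only result of commutative algebra that we
quote is the graded Nakayama lemma.

\vskip 2mm
\noindent
{\bf Theorem \ref{main}.} {\em The set $CI(\aa)$ is finite or eventually
periodic with period $a_n$. More precisely, suppose that it contains an integer
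greater than $a_n^2$. Then there is an index $s$, $1\leq s\leq n-1$, such that:
\begin{enumerate}
\item[(a)] an integer $j>a_n^2$ lies in $CI(\aa)$ if and only if
$a_n\mid\lcm(j,d)$, which for $d=1$ means $a_n\mid j$;
\item[(b)] $k=\gcd(a_i : i\neq s)$ is greater than $d$, so $k\neq1$;
\item[(c)] $a_s/d$, and hence $a_s$, lies in the semigroup
$\langle a_i/k : i\neq s\rangle$.
\end{enumerate}}
\vskip 2mm

This statement makes two necessary corrections to the March 2012 arXiv version
of \cite{JS}, whose numbering we follow. There $k$ is printed as
$\gcd(a_1,\ldots,a_s+a_{s+1},\ldots,a_n)$, although the proof uses the $k$
above. The printed formula gives this $k$ when its entries are read as the
differences $a_i-a_{i-1}$. Also, $a_n\mid j$ is asserted there for every $d$.
Examples \ref{ex1} and \ref{ex2} show that both literal statements fail.
We also recover the fact that $\aa$ is then itself a complete intersection
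(Corollary \ref{cor}), and we give a criterion for all $n$
(Theorem \ref{crit}).

The ingredients have precedents. That relations of small degree are
homogeneous when $j$ is large is used in \cite{V}. The closest argument to
Lemma \ref{equations} is that of Bermejo and Garc\'{\i}a-Marco
\cite[Section 2]{BG}, who put binomials with pure power terms in triangular
order by a height argument. The rank comparison in Lemma \ref{rank} is a form
of Gastinger's criterion \cite{G}, and the chain of greatest common divisors
in Section 2 is the usual one for telescopic semigroups. For $n=2$ the exact
period was found by Stamate \cite{S}. As we recall it, the paper of
Cimpoea\c{s} and Stamate \cite{CS} builds on \cite{JS} to describe these ideals
by homogeneous binomials and one binomial in $x_0,x_n$. Here that description
is proved directly and comes first. None of these results is assumed below.

\section{Equations of shifted monomial curves}

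The monomial $x_0^{u_0}\cdots x_n^{u_n}$ has \emph{degree} $\sum u_i$ and
\emph{weight} $j\sum u_i+\sum u_ia_i$. A \emph{binomial} is a difference of
two distinct monomials, its \emph{terms}. The ideal $I_j$ is spanned by the
binomials whose terms have equal weight. In particular it contains
\[
g_i=x_i^{a_n}-x_0^{a_n-a_i}x_n^{a_i}\quad(0<i<n)
\qquad\text{and}\qquad
h_j=x_0^{(j+a_n)/e}-x_n^{j/e},
\]
where $e=\gcd(j,a_n)$. Call a binomial \emph{homogeneous} if its terms have
equal degree. By the formula for the weight, a homogeneous binomial that lies
in one $I_j$ lies in all of them.

A \emph{triangular system} consists of homogeneous binomials
\[
f_i=x_i^{c_i}-M_i\in I_j\qquad(0<i<n)
\]
and an ordering $s_1,\ldots,s_{n-1}$ of $1,\ldots,n-1$ such that each
$M_{s_r}$ is a monomial in $x_0,x_n,x_{s_1},\ldots,x_{s_{r-1}}$. This notion
does not depend on $j$.

\begin{lemma}\label{equations}
If $j\in CI(\aa)$ and $j>a_n^2$, then $I_j=(f_1,\ldots,f_{n-1},h_j)$ for a
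triangular system with all $c_i\geq2$.
\end{lemma}

\begin{proof}
By Nakayama's lemma for the grading by weight, $I_j$ is generated by a set $G$
of at most $n$ binomials. Every monomial that occurs in an element of $I_j$ is
divisible by a term of a member of $G$.

Applied to $g_i$, this shows that $G$ contains, up to sign, a binomial
$f_i=x_i^{c_i}-M_i$ with $1\leq c_i\leq a_n$. It is homogeneous, because a
monomial of degree $m\leq a_n$ has weight at most $mj+a_n^2<(m+1)j$, which is
less than the weight of any monomial of larger degree. Since the variables
have distinct weights, $M_i$ is therefore not a power of a variable. Hence
$c_i\geq2$, the $f_i$ account for $n-1$ different members of $G$, and none of
their terms is a power of $x_0$ or $x_n$.

Each term of $h_j$ is also divisible by a term of a member of $G$. There is
room for only one more member, so it is $\pm(x_0^p-x_n^q)$. As
$pj=q(j+a_n)$, it is a multiple of $h_j$. Thus
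$I_j=(f_1,\ldots,f_{n-1},h_j)$.

To find the ordering, suppose that $s_1,\ldots,s_{r-1}$ have been chosen, where
$1\leq r\leq n-1$. Set $x_0,x_n,x_{s_1},\ldots,x_{s_{r-1}}$ equal to $1$ and the
other variables equal to $0$. At this point $h_j,f_{s_1},\ldots,f_{s_{r-1}}$
vanish, but $I_j$ does not, since $g_l=-1$ for each index $l$ not yet chosen.
So some remaining $f_i$ is nonzero there. Its term $x_i^{c_i}$ vanishes, so
$M_i$ involves only the variables set to $1$. Take $s_r=i$.
\end{proof}

The next lemma decides for which $j$ such equations generate $I_j$. Put
\[
\rho(j)=\frac{\gcd(j,a_n)}{\gcd(j,d)}
=\frac{a_n}{d}\cdot\frac{\lcm(j,d)}{\lcm(j,a_n)}.
\]
Since $d\mid a_n$, the first expression shows that $\rho$ has period $a_n$.
The second shows that $\rho(j)\leq a_n/d$, with equality if and only if
$a_n\mid\lcm(j,d)$.

\begin{lemma}\label{rank}
For any triangular system and any $j\geq1$,
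\[
I_j=(f_1,\ldots,f_{n-1},h_j)\iff c_1\cdots c_{n-1}=\rho(j).
\]
\end{lemma}

\begin{proof}
The ring $B=R/(f_1,\ldots,f_{n-1},h_j)$ is obtained from $K[x_0]$ by adjoining
$x_n,x_{s_1},\ldots,x_{s_{n-1}}$ in turn, each subject to one monic equation.
It is therefore free over $K[x_0]$ of rank
$c_1\cdots c_{n-1}\,j/\gcd(j,a_n)$.

The ring $A=R/I_j=K[t^j,t^{j+a_1},\ldots,t^{j+a_n}]$ is also free over
$K[x_0]=K[t^j]$. For a basis, take the least power of $t$ in $A$ from each
residue class of exponents modulo $j$ that occurs. These classes form the
subgroup of $\ZZ/j\ZZ$ generated by $a_1,\ldots,a_n$, so the rank is
$j/\gcd(j,d)$.

The surjection $B\to A$ of free modules is an isomorphism exactly when the
two ranks agree.
\end{proof}

\section{Complete intersection monomial curves in
\texorpdfstring{$\A^{n+1}$}{affine space}}

\begin{theorem}\label{main}
The set $CI(\aa)$ is finite or eventually periodic with period $a_n$. More
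precisely, suppose that it contains an integer greater than $a_n^2$. Then
there is an index $s$, $1\leq s\leq n-1$, such that:
\begin{enumerate}
\item[(a)] an integer $j>a_n^2$ lies in $CI(\aa)$ if and only if
$a_n\mid\lcm(j,d)$, which for $d=1$ means $a_n\mid j$;
\item[(b)] $k=\gcd(a_i : i\neq s)$ is greater than $d$, so $k\neq1$;
\item[(c)] $a_s/d$, and hence $a_s$, lies in the semigroup
$\langle a_i/k : i\neq s\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
If no element of $CI(\aa)$ exceeds $a_n^2$, the set is finite. Otherwise let
$j$ be any such element, and take the triangular system of
Lemma \ref{equations}. Comparing weights in the homogeneous binomial $f_{s_r}$
shows that
\begin{equation}\label{sum}
c_{s_r}a_{s_r}\text{ is a sum of $c_{s_r}$ terms from }
\{0,a_n,a_{s_1},\ldots,a_{s_{r-1}}\},
\end{equation}
with repetitions allowed. Put $k_r=\gcd(a_n,a_{s_1},\ldots,a_{s_r})$, so that
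$k_0=a_n$ and $k_{n-1}=d$. By \eqref{sum}, $k_{r-1}$ divides $c_{s_r}a_{s_r}$,
and so $k_{r-1}/k_r$ divides $c_{s_r}$. With Lemma \ref{rank} this gives
\begin{equation}\label{chain}
\frac{a_n}{d}=\prod_{r=1}^{n-1}\frac{k_{r-1}}{k_r}
\leq\prod_{r=1}^{n-1}c_{s_r}=\rho(j)\leq\frac{a_n}{d}.
\end{equation}
Equality holds throughout. Hence $\rho(j)=c_1\cdots c_{n-1}=a_n/d$, and
$c_{s_r}=k_{r-1}/k_r$ for every $r$.

Conversely, let $j'\geq1$ satisfy $\rho(j')=a_n/d$. Lemma \ref{rank}, applied
to the same system, gives $I_{j'}=(f_1,\ldots,f_{n-1},h_{j'})$, so
$j'\in CI(\aa)$. Thus, above $a_n^2$, the set $CI(\aa)$ is exactly the set
where $\rho=a_n/d$. This proves (a) and the periodicity.

Finally take $s=s_{n-1}$. Then $k=k_{n-2}$ and $k/d=c_s\geq2$, which is (b).
By \eqref{sum}, $(k/d)a_s\in\langle a_i : i\neq s\rangle$, and division by $k$
gives (c).
\end{proof}

The same equations give \cite[Corollary 2.2]{JS}.

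\begin{corollary}\label{cor}
If $CI(\aa)$ contains an integer greater than $a_n^2$, then
$K[t^{a_1},\ldots,t^{a_n}]$ is a complete intersection.
\end{corollary}

\begin{proof}
Set $x_0=1$ in $f_1,\ldots,f_{n-1}$. The quotient of $K[x_1,\ldots,x_n]$ by
the resulting $n-1$ binomials maps onto $K[t^{a_1},\ldots,t^{a_n}]$. As in
Lemma \ref{rank}, these two rings are free over $K[x_n]$, of ranks
$c_1\cdots c_{n-1}$ and $a_n/d$. The ranks agree by \eqref{chain}, so the map
is an isomorphism.
\end{proof}

Criteria for $n\leq3$ are considered in \cite{JS}. The general case needs no
new argument.

\begin{theorem}\label{crit}
An integer $j>a_n^2$ lies in $CI(\aa)$ if and only if both of the following
hold:
\begin{enumerate}
\item $a_n\mid\lcm(j,d)$;
\item there is an ordering $s_1,\ldots,s_{n-1}$ of $1,\ldots,n-1$ such that,
with $k_r=\gcd(a_n,a_{s_1},\ldots,a_{s_r})$, each $(k_{r-1}/k_r)a_{s_r}$ is a
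sum of $k_{r-1}/k_r$ terms from $\{0,a_n,a_{s_1},\ldots,a_{s_{r-1}}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from \eqref{sum} and equality in \eqref{chain}. Conversely,
the sums in the second condition define a triangular system with
$c_{s_r}=k_{r-1}/k_r$. The product of these exponents is $a_n/d$, which equals
$\rho(j)$ by the first condition. Now apply Lemma \ref{rank}.
\end{proof}

The second condition is the known test for the projective closure of the curve
$(t^{a_1},\ldots,t^{a_n})$ to be a complete intersection; see
\cite[Section 2]{BG} and the earlier work cited there.

\section{Examples}

The first two examples explain the corrections mentioned in the introduction.

\begin{example}\label{ex1}
Let $\aa=(1,2,4)$. The binomials $f_2=x_2^2-x_0x_3$ and $f_1=x_1^2-x_0x_2$
form a triangular system with $c_1c_2=4$. By Lemma \ref{rank},
$I_{4m}=(f_1,f_2,x_0^{m+1}-x_3^m)$ for all $m\geq1$. Theorem \ref{main} holds
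with $s=1$ and $k=2$. On the other hand, $\gcd(a_1+a_2,a_3)$ and
$\gcd(a_1,a_2+a_3)$ both equal $1$.
\end{example}

\begin{example}\label{ex2}
Let $\aa=(3,6)$, so that $d=3$. The binomial $x_1^2-x_0x_2$ is a triangular
system, and $\rho(j)=2$ for every even $j$. Hence $CI(\aa)$ contains every
$j\equiv2\pmod 6$. For these $j$ the exponents $j,j+3,j+6$ have no common
factor, and yet $a_n\nmid j$.
\end{example}

The last example shows that the bound on $j$ has the right order of magnitude.

\begin{example}\label{ex3}
Let $\aa=(b-1,b)$ with $b\geq3$, so that $d=1$. The triangular system
$x_1^b-x_0x_2^{b-1}$ shows that $CI(\aa)$ contains all positive multiples of
$b$. Now take $j=(b-1)^2$. The ideal $I_j$ contains
\[
x_1^{b-1}-x_0^b\qquad\text{and}\qquad x_2^{b-1}-x_0^{b-1}x_1.
\]
The quotient of $R$ by these two binomials is free of rank $j$ over $K[x_0]$,
as is $R/I_j$, so they generate $I_j$. Thus $j\in CI(\aa)$ although
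$b\nmid j$. The bound $a_n^2$ in Theorem \ref{main}(a) therefore cannot be
lowered below $(a_n-1)^2$.
\end{example}

\end{document}
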